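\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\bk}{\mathbf k}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
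\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\TT}{\widetilde{\mathbf T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sR}{\mathscr R}

\begin{document}

\title[Dual canonical bases via constant terms]{Dual canonical bases of $\imath$quantum groups via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Pan used $\imath$Hall algebras to construct dual canonical bases of quasi-split $\imath$quantum groups of type ADE, and showed that Fourier transforms and braid group operators preserve these bases. We give short proofs of these theorems. The main point is that a reflection preserves the constant term of an $\imath$Hall algebra, and this forces it to send the rescaled Hall basis to the rescaled Hall basis. The Fourier transform is handled by multiplying with one simple module at a time. The proofs need neither perverse sheaves nor $\imath$Hopf algebras.
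\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Ringel \cite{Rin90} identified the positive part $\U^+$ of a quantum group of type ADE with the Hall algebra of a Dynkin quiver $Q$, and Lusztig \cite{Lus90} built the canonical basis of $\U^+$ from PBW bases. Bridgeland \cite{Br13} extended Ringel's theorem to the Drinfeld double $\tU$. When $Q$ carries an involution $\varrho$, Lu and Wang \cite{LW22} defined an $\imath$Hall algebra and identified it with the universal quasi-split $\imath$quantum group $\tUi$. The double $\tU$ is the case in which $\varrho$ exchanges two copies of a quiver. In \cite{LW21a} they obtained braid group operators $\TT_i$ on $\tUi$ from reflection functors. Dual canonical bases of $\tU$ and $\tUi$ were defined geometrically in \cite{Q16,LW21b}.

Lu and Pan \cite{LP25} constructed the dual canonical basis from a rescaled Hall basis, and proved its braid group invariance in three steps. They compute the reflection of an arbitrary Hall basis element, using resolutions over the $\imath$quiver algebra. They prove that a Fourier transform is multiplicative, by comparing the character sums attached to an arbitrary product. Finally they use that this transform preserves the basis, which they leave to a geometric sequel \cite{LP26}.

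Chen, Lu, Pan, Ruan and Wang \cite{CLPRW2} have since found an algebraic proof of existence and braid group invariance, valid in all finite types. It rests on the $\imath$Hopf algebra realization of $\tUi$ and the root vector formulas of \cite{CLPRW1}, and on explicit formulas for $\TT_i^{\pm1}$ on certain products in $\U^+$ \cite[Theorem A]{CLPRW2}.

\subsection{Goal}

Our goal is to prove the three main theorems of \cite{LP25}, for all Dynkin $\imath$quivers and including the step left to \cite{LP26}, without these calculations. We do not treat the additional types covered by \cite{CLPRW2}, or the comparison with the geometric bases.

\subsection{Main results}

Let $(Q,\varrho)$ be a Dynkin $\imath$quiver with vertex set $\I$, and let $\fP$ index the isoclasses of representations of $Q$. The generic $\imath$Hall algebra $\tH(Q,\varrho)\cong\tUi$ has a bar-involution and a rescaled Hall basis $\K_\alpha\diamond\fU_\lambda$, indexed by a partially ordered set $(\Z^\I\times\fP,\prec)$; see \S\ref{ss:leading}. The basis elements with $\alpha\in\N^\I$ span a subalgebra $\hH(Q,\varrho)$.

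\begin{mainthm}[Theorem \ref{thm:basis}]\label{A}
Let $\alpha\in\N^\I$ and $\lambda\in\fP$. Exactly one bar-invariant element $\fL_{\alpha,\lambda}$ of $\hH(Q,\varrho)$ lies in
\[
\K_\alpha\diamond\fU_\lambda+\sum_{(\beta,\mu)}v^{-1}\Z[v^{-1}]\,\K_\beta\diamond\fU_\mu .
\]
Only pairs $(\beta,\mu)\succ(\alpha,\lambda)$ contribute to the sum, and $\fL_{\alpha,\lambda}=\K_\alpha\diamond\fL_{0,\lambda}$.
\end{mainthm}

The elements $\K_\alpha\diamond\fL_{0,\lambda}$ with $\alpha\in\Z^\I$ form the \emph{dual canonical basis} of $\tH(Q,\varrho)$. In the next statement $\bk$ is a finite field.

\begin{mainthm}[Theorems \ref{thm:Fourier} and \ref{thm:orientation}]\label{B}
Let $Q'$ arise from $Q$ by reversing a $\varrho$-stable set of arrows. The Fourier transform gives algebra isomorphisms $\hH(\bk Q,\varrho)\to\hH(\bk Q',\varrho)$ and $\tH(\bk Q,\varrho)\to\tH(\bk Q',\varrho)$. They preserve the integral forms and the dual canonical bases.
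\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:braid}]\label{C}
The resulting basis of $\tUi$ is independent of the orientation, and every $\TT_i$ permutes it.
\end{mainthm}

The new argument concerns the reflection $\Gamma$ at a sink $\ell$. Write a representation as $X\oplus P$, where $P$ collects the summands $S_\ell$ and $S_{\varrho\ell}$. It is easy to apply $\Gamma$ to $[X]*[P]$. The difficulty is to apply it to $[X\oplus P]$, which differs from a multiple of this product by terms with fewer such summands. Let $\tau(x)$ be the coefficient of $1$ in $x$. Then $[X\oplus P]$ is, up to a scalar, the component of $[X]*[P]$ orthogonal to all those terms under the pairing $\tau(x*y)$. Since $\Gamma$ preserves $\tau$, it preserves this component. The bar-involution then determines the scalar. This replaces the reflection calculations in \cite[\S4.4]{LP25}, whose counterpart in \cite{CLPRW2} is Theorem A(ii)--(iii).

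Several ideas come from earlier work. Splitting a filtration by means of a trace is basic in the theory of short star products \cite{ES20}, which Kolb and Yakimov \cite{KY26} have applied to quantum symmetric pairs. Kashiwara, Kim, Oh and Park \cite{KKOP24} prove that braid symmetries of bosonic extensions preserve a bilinear form and the global basis. Formula \eqref{eq:left}, on which our proof of Theorem \ref{B} rests, is the Hall algebra form of the star product of \cite{KY20}; see also \cite{CLPRW1}. As in \cite{CLPRW2}, we reduce independence of choices to Lusztig's theorem for $\U^+$. For Theorem \ref{A} we reverse a product of root vectors, as \cite[\S4.1]{LP25} does for $\U^+$. Doing so directly in the $\imath$Hall algebra gives integrality and triangularity together.

The results we quote are stated in \S\ref{sec:iQG}, \S\ref{sec:Hall} and at the start of \S\ref{ss:FT}. All of them predate \cite{LP25}, from which we take only definitions and normalizations.

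\subsection{Organization}

Sections \ref{sec:iQG} and \ref{sec:Hall} recall $\imath$quantum groups and $\imath$Hall algebras. Section \ref{sec:DCB} proves Theorem \ref{A} and treats reflections. Section \ref{sec:FT} proves Theorems \ref{B} and \ref{C}.

\section{$\imath$Quantum groups}\label{sec:iQG}

\subsection{Generators and the bar-involution}

Let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix of a disjoint union of ADE diagrams. Let $\varrho$ be a diagram automorphism with $\varrho^2=1$ and with $c_{i,\varrho i}=0$ whenever $\varrho i\ne i$. The root lattice $\Z^\I$ has simple roots $\alpha_i$, positive roots $\Phi^+$, and the form $(\alpha_i,\alpha_j)=c_{ij}$. Put
\[
\{\alpha,\beta\}=(\alpha-\varrho\alpha,\beta).
\]
This form is symmetric, and $\{\varrho\alpha,\beta\}=-\{\alpha,\beta\}$.

We use the presentation of \cite[Proposition 6.4]{LW22}, with generators scaled as in \cite{LP25}. The $\Q(v^{1/2})$-algebra $\tUi$ is generated by elements $B_i$ and commuting invertible elements $\K_i$ ($i\in\I$), with relations
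\begin{align*}
B_j\K_i&=v^{\{\alpha_i,\alpha_j\}}\K_iB_j,\\
B_iB_j-B_jB_i&=\delta_{j,\varrho i}(v-v^{-1})(\K_i-\K_j)&&(c_{ij}=0),\\
B_i^2B_j-(v+v^{-1})B_iB_jB_i+B_jB_i^2&=-\delta_{i,\varrho i}(v-v^{-1})^2\K_iB_j&&(c_{ij}=-1).
\end{align*}
Write $\K_\alpha=\prod_i\K_i^{a_i}$ for $\alpha=\sum_i a_i\alpha_i$. The algebra is graded by $\deg B_i=\alpha_i$ and $\deg\K_\alpha=\alpha+\varrho\alpha$, and $\varrho$ acts on it by permuting the generators. The relations are unchanged if we reverse all products and invert $v^{1/2}$. This defines the \emph{bar-involution}, an anti-automorphism fixing $B_i$ and $\K_i$.

For $x$ of degree $\mu$ we have
\begin{equation}\label{eq:comm}
x\K_\alpha=v^{\{\alpha,\mu\}}\K_\alpha x .
\end{equation}
Following \cite{BG17,LP25}, set $\K_\alpha\diamond x=v^{\frac12\{\alpha,\mu\}}\K_\alpha x$. By \eqref{eq:comm}, this action of $\Z^\I$ commutes with the bar-involution, and for $y$ of degree $\nu$,
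\begin{equation}\label{eq:diamond}
(\K_\alpha\diamond x)(\K_\beta\diamond y)=v^{\frac12\{\beta,\mu\}-\frac12\{\alpha,\nu\}}\,\K_{\alpha+\beta}\diamond(xy).
\end{equation}

\subsection{Braid group operators}

For $i\in\I$ let $J=\{i,\varrho i\}$, and let $r_i=\prod_{j\in J}s_j$ be the product of the corresponding simple reflections. Put
\[
D_k(x)=\frac{v^{1/2}B_kx-v^{-1/2}xB_k}{v-v^{-1}}.
\]
In our normalization, the automorphism $\TT_i$ of \cite{LW21a} is given by $\TT_i(\K_\alpha)=\K_{r_i\alpha}$ and
\[
\TT_i(B_j)=\begin{cases}
\K_j^{-1}\diamond B_{\varrho j}&\text{if $j\in J$},\\
B_j&\text{if $j\notin J$ has no neighbour in $J$},\\
D_k(B_j)&\text{if $k$ is the only neighbour of $j$ in $J$},\\
D_{\varrho i}D_i(B_j)+\K_iB_j&\text{if $j$ has two neighbours in $J$}.
\end{cases}
\]
Each $D_k$ commutes with the bar-involution, and in the last case $\K_i$ commutes with $B_j$. So all these images are bar-invariant. Hence $\TT_i$ commutes with the bar-involution.

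\section{Hall algebras and $\imath$Hall algebras}\label{sec:Hall}

\subsection{Notation for quivers}

A \emph{Dynkin $\imath$quiver} $(Q,\varrho)$ is a $\varrho$-stable orientation of the diagram above. We consider representations over $\bk=\mathbb F_q$. Let $S_i$ be the simple ones, and $M(\beta)$ the indecomposable one with dimension vector $\beta\in\Phi^+$. Let $\fP$ be the set of functions $\lambda:\Phi^+\to\N$. We identify $\lambda$ with the isoclass of $\bigoplus_\beta M(\beta)^{\oplus\lambda(\beta)}$. The Euler form $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ depends only on dimension vectors, is $\varrho$-invariant, and has symmetrization $(\cdot,\cdot)$.

Write $M\prec N$ if $M\not\cong N$ and, over $\overline\bk$, the orbit of $M$ lies in the closure of the orbit of $N$. This order is compatible with direct sums, and $M\oplus N\prec L$ if $L$ is a nonsplit extension of $M$ by $N$; see \cite[\S1.6]{DDPW}.

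Each algebra below has two versions. The version over $\bk$ has coefficients in $\C$, with $v=\sqrt q$. Its structure constants are values of elements of $\Z[v,v^{-1}]$ independent of $q$, and these define the \emph{generic} version over $\Q(v^{1/2})$. We use the same symbols for elements of both. A formula valid for all $q$ is also valid generically.

\subsection{Hall algebras}

The Hall algebra $\cH(\bk Q)$, with generic version $\cH(Q)$, has a basis of isoclasses $[M]$ and the product
\[
[M]\cdot[N]=v^{\langle M,N\rangle}\sum_{[L]}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}[L].
\]
Here the subscript $L$ selects the extensions with middle term $L$. For $j\in\I$ and a representation $M$, put
\[
\partial_j[M]=v^{-\langle S_j,M\rangle}\sum_{0\neq g:S_j\to M}[\Coker g],
\qquad
\fE_M=v^{\dim\End M-\dim M}\frac{[M]}{|\Aut M|}.
\]
Primes will mark objects attached to a second orientation $Q'$.

\begin{theorem}\label{thm:classical}\leavevmode
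\begin{enumerate}
\item \textup{(Ringel \cite{Rin90})} The $[S_i]$ generate $\cH(\bk Q)$ and $\cH(Q)$. There is an algebra isomorphism $\phi:\cH(Q)\to\cH(Q')$ fixing every $[S_i]$.
\item \textup{(Green \cite{Gr95})} For $x$ of degree $\mu$, we have $\partial_j(x\cdot y)=\partial_j(x)\cdot y+v^{-(\alpha_j,\mu)}x\cdot\partial_j(y)$.
\item \textup{(Lusztig \cite{Lus90})} There is a bijection $\lambda\mapsto\lambda'$ of $\fP$ such that
\[
\phi^{-1}(\fE'_{\lambda'})\in\fE_\lambda+\sum_\mu v^{-1}\Z[v^{-1}]\,\fE_\mu .
\]
\end{enumerate}
\end{theorem}

Part (2) is a special case of Green's formula: in degree $\nu$, the map $\partial_j$ is $(v^2-1)v^{1-(\alpha_j,\nu)}$ times the coefficient of $-\otimes[S_j]$ in his coproduct. Part (3) is the comparison of PBW bases of $\U^+$ in \cite[Proposition 2.3]{Lus90}, since the $\fE_\lambda$ form a PBW basis adapted to $Q$; see \cite{Rin96} and \cite[Chapter 11]{DDPW}.

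Since $\partial_j[S_i]=\delta_{ij}(v-v^{-1})$, parts (1) and (2) give
\begin{equation}\label{eq:phi-d}
\phi\,\partial_j=\partial_j\,\phi
\end{equation}
for any isomorphism $\phi$ of Hall algebras fixing the $[S_i]$, in either version.

\subsection{$\imath$Hall algebras}

The $\imath$Hall algebra $\tH(\bk Q,\varrho)$, with generic version $\tH(Q,\varrho)$ and product $*$, is defined in \cite{LW22} as a twisted semi-derived Hall algebra. We need only the following three statements about it.

\begin{theorem}[{\cite[Proposition 4.9, Theorem 7.7, \S9]{LW22}}]\label{thm:LW}
In either version, the elements $\K_\alpha*[M]$ with $(\alpha,M)\in\Z^\I\times\fP$ form a basis, with structure constants in $\Z[v,v^{-1}]$. There is an isomorphism
\[
\psi_Q:\tUi\longrightarrow\tH(Q,\varrho),\qquad B_i\mapsto v^{-1/2}[S_i],\quad\K_\alpha\mapsto\K_\alpha,
\]
and likewise at $v=\sqrt q$. The element $[M]$ has degree $\dimv M$.
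\end{theorem}

We transport the bar-involution and $\diamond$ along $\psi_Q$. The automorphism $\varrho$ becomes $\K_\alpha*[M]\mapsto\K_{\varrho\alpha}*[\varrho M]$. The \emph{integral form} is the $\Z[v^{\pm1/2}]$-span of the basis. The subalgebras $\hH(\bk Q,\varrho)$ and $\hH(Q,\varrho)$ are spanned by the $\K_\alpha*[M]$ with $\alpha\in\N^\I$. We regard the ordinary Hall algebra as the subspace spanned by the $[M]$.

\begin{proposition}[{\cite[Proposition 3.3]{LR24}}]
Let $A,B$ be representations of $Q$. For $f:A\to\varrho B$ put $N_f=\Ker f$, $L_f=\varrho(\Coker f)$ and $\gamma_f=\dimv\im f$. Then
\begin{equation}\label{eq:mult}
[A]*[B]=\sum_{f\in\Hom(A,\varrho B)}v^{e(f)}\,\K_{\gamma_f}*\big([N_f]\cdot[L_f]\big),
\end{equation}
where $e(f)=\langle N_f,L_f\rangle-\langle A,B\rangle+\langle\gamma_f-\varrho\gamma_f,N_f\oplus L_f\rangle$.
\end{proposition}

In \cite{LR24} the maps $f$ are grouped by the isoclasses of their kernel, image and cokernel, and counted by Hall numbers. The term $f=0$ is the ordinary product $[A]\cdot[B]$.

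Now let $\ell$ be a sink and $J=\{\ell,\varrho\ell\}$. Reversing the arrows into $J$ gives an $\imath$quiver $(r_\ell Q,\varrho)$. Let $\sR$ be the composite of the reflection functors \cite{BGP73} at the vertices of $J$. It sends $M(\beta)$ to $M'(r_\ell\beta)$ unless $\beta=\alpha_j$ with $j\in J$. So it induces a bijection between the isoclasses for $Q$ and for $r_\ell Q$ that have no summand $S_j$ with $j\in J$.

\begin{theorem}[{\cite[Proposition 4.4, \S5]{LW21a}}]\label{thm:Gamma}
The isomorphism
\[
\Gamma_\ell=\psi_{r_\ell Q}\,\TT_\ell\,\psi_Q^{-1}:\tH(Q,\varrho)\longrightarrow\tH(r_\ell Q,\varrho)
\]
satisfies $\Gamma_\ell[X]=[\sR X]$ whenever $X$ has no summand $S_j$ with $j\in J$.
\end{theorem}

Like $\TT_\ell$, the map $\Gamma_\ell$ commutes with the bar-involution.

\section{Dual canonical bases from Hall bases}\label{sec:DCB}

\subsection{Leading terms}\label{ss:leading}

For $a=(\alpha,M)\in\Z^\I\times\fP$ put
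\[
\fU_M=v^{-\dim\End M+\frac12\langle M,M\rangle}[M],\qquad \fU_a=\K_\alpha\diamond\fU_M .
\]
Indices are added by $(\alpha,M)+(\beta,N)=(\alpha+\beta,M\oplus N)$. For $b=(\beta,N)$, write $a\prec b$ if $\deg\fU_a=\deg\fU_b$ and either $\beta-\alpha\in\N^\I\setminus\{0\}$, or $\alpha=\beta$ and $M\prec N$. This order is compatible with addition. Each index has only finitely many indices above it, so we may use downward induction. Set
\[
V_a=\sum_{b\succ a}\Z[v,v^{-1}]\,\fU_b,\qquad \cL=\sum_b\Z[v^{-1}]\,\fU_b .
\]

\begin{lemma}\label{lem:leading}
There is an antisymmetric biadditive function $c(a,b)\in\frac12\Z$ such that, whenever $a=a_1+\dots+a_n$,
\[
v^{-\sum_{k<l}c(a_k,a_l)}\,\fU_{a_1}*\cdots*\fU_{a_n}\in\fU_a+V_a .
\]
\end{lemma}

\begin{proof}
In formula \eqref{eq:mult} for $[M]*[N]$, the split extension in the term $f=0$ contributes $v^{\langle M,N\rangle-2\dim\Hom(M,N)}[M\oplus N]$. All other contributions have index above $(0,M\oplus N)$. Let $a=(\alpha,M)$ and $b=(\beta,N)$. Rescaling and using \eqref{eq:diamond}, we find that $\fU_a*\fU_b$ is $v^{c(a,b)}\fU_{a+b}$ plus terms of higher index, where $c(a,b)=\kappa(a,b)-\kappa(b,a)$ and
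\[
\kappa(a,b)=\tfrac12\langle M,N\rangle-\dim\Hom(M,N)+\tfrac12\{\beta,\dimv M\}.
\]
Induction on $n$ gives the lemma, except that half-integral powers of $v$ might occur in the higher terms.

To exclude them, let $d=\dimv M$ and $\nu=d+\alpha+\varrho\alpha$. Then $\fU_{(\alpha,M)}=v^{t/2}\K_\alpha*[M]$ with
\[
t\equiv\langle d,d\rangle+(\alpha+\varrho\alpha,d)\equiv\langle\nu,\nu\rangle\pmod 2 .
\]
So the parity of $t$ depends only on the degree $\nu$. By Theorem \ref{thm:LW}, the coefficients of our normalized product therefore lie all in $\Z[v,v^{-1}]$ or all in $v^{1/2}\Z[v,v^{-1}]$. One of them is $1$, so the first case holds.
\end{proof}

\subsection{Construction of the basis}

\begin{proposition}\label{prop:bar}
For every index $a$, we have $\overline{\fU_a}\in\fU_a+V_a$.
\end{proposition}

\begin{proof}
We first check that $\fU_{M(\beta)}=v^{-1/2}[M(\beta)]$ is bar-invariant. List the $\varrho$-orbits in $\I$ so that every arrow points to an earlier orbit. We can reflect at these orbits in turn, and repeat the list, always reflecting at sinks. One round acts on roots by a Coxeter element, so $\beta$ eventually becomes negative \cite{BGP73}. Just before this first happens, it is a simple root $\alpha_j$. By Theorem \ref{thm:Gamma}, a composite of maps $\Gamma_\ell$ thus sends $\fU_{M(\beta)}$ to the bar-invariant element $v^{-1/2}[S_j]$. This proves the claim.

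Now write $a$ as a sum of one index $(\alpha,0)$ and indices $(0,M(\beta))$, in any order. Let $Y\in\fU_a+V_a$ be the normalized product in Lemma \ref{lem:leading}. Its factors are bar-invariant and $c$ is antisymmetric, so $\overline Y$ is the normalized product in the opposite order. Hence $\overline Y\in\fU_a+V_a$ too. By downward induction $V_a$ is bar-stable. Therefore $\overline{\fU_a}\in\overline Y+V_a=\fU_a+V_a$.
\end{proof}

\begin{theorem}\label{thm:basis}
For each $a=(\alpha,\lambda)\in\Z^\I\times\fP$, the set $\fU_a+v^{-1}\cL$ contains exactly one bar-invariant element $\fL_a$. It satisfies
\[
\fL_a\in\fU_a+\sum_{b\succ a}v^{-1}\Z[v^{-1}]\,\fU_b,\qquad \fL_{\alpha,\lambda}=\K_\alpha\diamond\fL_{0,\lambda}.
\]
In particular $\fL_a\in\hH(Q,\varrho)$ if $\alpha\in\N^\I$, and the $\fL_a$ form a basis of the integral form.
\end{theorem}

\begin{proof}
This is Lusztig's standard argument. Suppose the $\fL_b$ with $b\succ a$ have been constructed. They form a basis of $V_a$, so $\overline{\fU_a}-\fU_a=\sum_{b\succ a}p_b\fL_b$ with $p_b\in\Z[v,v^{-1}]$. Applying the bar-involution gives $\overline{p_b}=-p_b$. Thus $p_b=g_b-\overline{g_b}$ with $g_b\in v^{-1}\Z[v^{-1}]$, and we take $\fL_a=\fU_a+\sum_b g_b\fL_b$.

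The $\fL_b$ form a $\Z[v^{-1}]$-basis of $\cL$, so $0$ is the only bar-invariant element of $v^{-1}\cL$. This proves uniqueness. The second formula follows because $\K_\alpha\diamond$ preserves $\cL$ and commutes with the bar-involution.
\end{proof}

\subsection{Constant terms}

Let $\tau(x)$ be the coefficient of $1=\K_0*[0]$ when $x\in\tH(Q,\varrho)$ is written in the basis $\K_\alpha*[M]$. A term of \eqref{eq:mult} involves the zero representation exactly when $f$ is an isomorphism, and all such terms are equal. Hence
\begin{equation}\label{eq:tau}
\tau(\K_\alpha*[A]*[B])\ne0\quad\Longleftrightarrow\quad B\cong\varrho A\ \text{ and }\ \alpha=-\dimv A .
\end{equation}

Fix a $\varrho$-orbit $J$ consisting of sinks or of sources. Every representation has the form $M=X\oplus P$, where $P$ is a sum of simples $S_j$ with $j\in J$ and $X$ has no such summand. The letters $X$ and $P$ will always have this meaning. For $a=(\alpha,M)$ put
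\[
m(a)=m(M)=\dim P,\qquad W_a=\K_\alpha*[X]*[P].
\]
Let $\cF_{<n}$ and $\cF_{\ge n}$ be the spans of the $\fU_a$ with $m(a)<n$ and with $m(a)\ge n$. These are complementary subspaces. We write $x\doteq y$ if $x=v^ky$ for some $k\in\frac12\Z$.

\begin{lemma}\label{lem:filtration}\leavevmode
\begin{enumerate}
\item $\tau(W_a)=0$ unless $a=(0,0)$.
\item $\cF_{\ge n}=\{x\mid\tau(x*y)=0\text{ for all }y\in\cF_{<n}\}$.
\item If $m(a)=n$, then $W_a\doteq\fU_a$ modulo $\cF_{<n}$. Consequently the $W_b$ with $m(b)<n$ form a basis of $\cF_{<n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:tau}, since $P\cong\varrho X$ forces $X=P=0$.

By \eqref{eq:comm} and \eqref{eq:tau}, $\tau(\fU_{(\alpha,M)}*\fU_b)$ is nonzero exactly for $b=(-\alpha-\dimv M,\varrho M)$. This correspondence is a bijection of the index set and preserves $m$, which gives (2).

For (3), let $S=\bigoplus_{j\in J}S_j$. Suppose $J$ consists of sinks. Then $S$ is projective and $m(M)=\dim\Hom(M,S)$. As $\Hom(X,S)=0$, formula \eqref{eq:mult} reads $[X]*[P]=[X]\cdot[P]$. For an extension $0\to P\to L\to X\to0$, the restriction map $\Hom(L,S)\to\Hom(P,S)$ is injective. If it is onto, the identity of $P$ extends to $L$ and the sequence splits. So $m(L)<n$ for every nonsplit extension.

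Suppose $J$ consists of sources. Then $S$ is injective and $m(M)=\dim\Hom(S,M)$. In formula \eqref{eq:mult} for $[X]*[P]$, each $L_f$ is a quotient of $P$. It is therefore injective, and $[N_f]\cdot[L_f]\doteq[N_f\oplus L_f]$. Since $N_f\subseteq X$, we have $m(N_f\oplus L_f)=\dim L_f$, which is less than $n$ unless $f=0$.
\end{proof}

\subsection{Reflection functors}

Let $\ell$ be a sink, $J=\{\ell,\varrho\ell\}$ and $Q'=r_\ell Q$. In $Q'$ the vertices of $J$ are sources, so Lemma \ref{lem:filtration} applies to both quivers. The formula
\[
\sigma(\alpha,X\oplus P)=(r_\ell\alpha-\dimv P,\ \sR X\oplus\varrho P)
\]
defines a bijection from the indices for $Q$ to those for $Q'$. It preserves $m$ and fixes $(0,0)$.

\begin{proposition}\label{prop:reflection}
For every index $a$, we have $\Gamma_\ell(\fU_a)=\fU'_{\sigma a}$ and $\Gamma_\ell(\fL_a)=\fL'_{\sigma a}$.
\end{proposition}

\begin{proof}
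Define a linear map on $\tUi$ by $\omega(x)=\K_{-\mu}\diamond\varrho(x)$ for $x$ of degree $\mu$. It is multiplicative by \eqref{eq:diamond}, because $\{\nu,\varrho\mu\}=\{\mu,\varrho\nu\}$. It agrees with $\TT_\ell$ on $B_j$ and $\K_j^{\pm1}$ for $j\in J$. By Theorem \ref{thm:LW} for the arrowless subquiver $J$, the class $[P]$ is a polynomial in these generators, and the same polynomial serves for $Q$ and $Q'$. Hence $\Gamma_\ell[P]=\K_{-\dimv P}\diamond[\varrho P]$. Together with Theorem \ref{thm:Gamma}, this gives
\begin{equation}\label{eq:W}
\Gamma_\ell(W_a)\doteq W'_{\sigma a}.
\end{equation}

By \eqref{eq:W} and Lemma \ref{lem:filtration}(1),(3), the map $\Gamma_\ell$ preserves $\tau$ and sends $\cF_{<n}$ onto $\cF'_{<n}$. It is an algebra isomorphism, so by Lemma \ref{lem:filtration}(2) it also sends $\cF_{\ge n}$ onto $\cF'_{\ge n}$. Take $n=m(a)$ and project \eqref{eq:W} to $\cF'_{\ge n}$ along $\cF'_{<n}$. Lemma \ref{lem:filtration}(3) yields
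\[
\Gamma_\ell(\fU_a)=v^{k_a}\fU'_{\sigma a}\qquad\text{for some }k_a\in\tfrac12\Z .
\]

Now compare the coefficients of $\fU'_{\sigma a}$ in $\Gamma_\ell(\overline{\fU_a})=\overline{\Gamma_\ell(\fU_a)}$. By Proposition \ref{prop:bar} they are $v^{k_a}$ and $v^{-k_a}$, so $k_a=0$. It follows that $\Gamma_\ell(\fL_a)$ is a bar-invariant element of $\fU'_{\sigma a}+v^{-1}\cL'$. By Theorem \ref{thm:basis} it equals $\fL'_{\sigma a}$.
\end{proof}

\section{Fourier transforms and braid group invariance}\label{sec:FT}

In this section $Q'$ is obtained from $Q$ by reversing any $\varrho$-stable set of arrows.

\subsection{Fourier transforms of $\imath$Hall algebras}\label{ss:FT}

We recall the transform for ordinary Hall algebras. In a given dimension vector, write the representation spaces of $Q$ and $Q'$ as $E\times Y$ and $E\times Y^*$. Here $Y$ belongs to the reversed arrows, and the duality is the trace pairing. Identify $[M]$ with $|\Aut M|$ times the characteristic function of its orbit. For a nontrivial additive character $\chi$ of $\bk$, put
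\[
(\phi h)(x,w)=v^{-\dim Y}\sum_{y\in Y}h(x,y)\,\chi(w(y)).
\]
Then $\phi:\cH(\bk Q)\to\cH(\bk Q')$ is an algebra isomorphism \cite[Theorem 7.1]{SV99}. It fixes every $[S_i]$, and its inverse is the transform defined by $\overline\chi$.

The Fourier transform of \cite{LP25} is the linear bijection
\begin{equation}\label{eq:Phi}
\Phi=\Phi_{Q',Q}:\ \K_\alpha*x\longmapsto\K_\alpha*\phi(x)\qquad(x\in\cH(\bk Q)).
\end{equation}
We define $\Phi$ on the generic algebras by the same formula, with $\phi$ as in Theorem \ref{thm:classical}(1).

\begin{theorem}\label{thm:Fourier}
The map $\Phi:\tH(\bk Q,\varrho)\to\tH(\bk Q',\varrho)$ is an algebra isomorphism, and it sends $\hH(\bk Q,\varrho)$ onto $\hH(\bk Q',\varrho)$. The same holds generically, where $\Phi=\psi_{Q'}\psi_Q^{-1}$.
\end{theorem}

\begin{proof}
Take $A=S_i$ in \eqref{eq:mult}. For $f\ne0$ we have $N_f=0$ and $\gamma_f=\alpha_i$, while $L_f$ is the cokernel of $\varrho f:S_{\varrho i}\to B$. Also $e(f)=1-\delta_{i,\varrho i}-\langle S_{\varrho i},B\rangle$. So, for $x$ in the ordinary Hall algebra,
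\begin{equation}\label{eq:left}
[S_i]*x=[S_i]\cdot x+v^{1-\delta_{i,\varrho i}}\,\K_i*\partial_{\varrho i}(x).
\end{equation}
By \eqref{eq:left}, \eqref{eq:phi-d} and \eqref{eq:comm}, $\Phi$ commutes with left multiplication by $[S_i]$. By definition it commutes with left multiplication by $\K_\alpha$. These elements generate the algebra and $\Phi(1)=1$, so $\Phi$ is multiplicative and fixes the generators. The assertion about $\hH$ is clear from \eqref{eq:Phi}.
\end{proof}

\subsection{Invariance of dual canonical bases}

\begin{theorem}\label{thm:orientation}
With $\lambda\mapsto\lambda'$ as in Theorem \ref{thm:classical}(3), we have $\Phi(\fL_{\alpha,\lambda})=\fL'_{\alpha,\lambda'}$, both generically and at $v=\sqrt q$. In particular $\Phi$ preserves the integral forms.
\end{theorem}

\begin{proof}
We work generically first. Give $\cH(Q)$ Green's form $([M],[N])=\delta_{M,N}|\Aut M|$. Counting exact sequences $0\to S_j\to N\to M\to0$ gives
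\[
(x\cdot[S_j],y)=v^{(\alpha_j,\nu)-1}(x,\partial_jy)\qquad\text{for $y$ of degree $\nu$}.
\]
So $\phi$ is an isometry, by \eqref{eq:phi-d} and induction on the degree. In degree $\nu=\sum_i\nu_i\alpha_i$ we have
\[
(\fU_\lambda,\fE_\mu)=\delta_{\lambda\mu}\,v^{\frac14(\nu,\nu)-\sum_i\nu_i},
\]
and this scalar does not depend on the orientation. Hence the coefficient of $\fU'_{\mu'}$ in $\phi(\fU_\lambda)$ equals the coefficient of $\fE_\lambda$ in $\phi^{-1}(\fE'_{\mu'})$. By Theorem \ref{thm:classical}(3), it lies in $\delta_{\lambda\mu}+v^{-1}\Z[v^{-1}]$.

By \eqref{eq:Phi}, it follows that $\Phi(\fU_{(\alpha,\lambda)})\in\fU'_{(\alpha,\lambda')}+v^{-1}\cL'$ for all $\alpha$ and $\lambda$. Then $\Phi(\fL_{\alpha,\lambda})$ lies in the same set. It is bar-invariant because $\Phi=\psi_{Q'}\psi_Q^{-1}$, so it equals $\fL'_{\alpha,\lambda'}$.

Thus the generic map preserves the integral forms and can be specialized at $v=\sqrt q$. The specialization is an algebra homomorphism fixing the generators. By Theorem \ref{thm:Fourier} it is the Fourier transform.
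\end{proof}

\begin{theorem}\label{thm:braid}
The basis $\mathbf B_Q=\{\psi_Q^{-1}(\fL_a)\mid a\in\Z^\I\times\fP\}$ of $\tUi$ does not depend on $Q$. It is permuted by $\TT_i$ for every $i\in\I$.
\end{theorem}

\begin{proof}
Theorems \ref{thm:Fourier} and \ref{thm:orientation} give $\mathbf B_Q=\mathbf B_{Q'}$. As $i$ and $\varrho i$ are not adjacent, we may choose the $\varrho$-stable orientation $Q$ so that $i$ is a sink. Proposition \ref{prop:reflection} then gives $\TT_i(\mathbf B_Q)=\mathbf B_{r_iQ}=\mathbf B_Q$.
\end{proof}

We have not assumed that $Q$ is connected. Taking two copies of a Dynkin quiver exchanged by $\varrho$ gives Theorems \ref{A}--\ref{C} for the Drinfeld double $\tU$.

\end{document}
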